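# Exponential tail of the critical level spacing distribution in long-range hopping Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the level spacing distribution of the one-dimensional critical power-law random banded matrix model has an exponential tail at strong coupling. For every fixed bandwidth $b$ below an absolute constant, and in the limit of infinite size, the integrated distribution at the band center obeys $\frac12e^{-\kappa s}\le I_c(s)\le e^{1-s}$ for all $s$, with $\kappa\to1$ as $b\to0$. The exponent in the asymptotic form $\exp[-cs^\alpha]$ is therefore exactly $\alpha=1$. This disproves the law $\alpha=1+c_1b$ conjectured from numerical data.

---

Large gaps in the spectrum distinguish a metal from an insulator. Extended states produce a rigid spectrum, in which the distribution of normalized spacings $s$ has a Gaussian tail. Localized states produce independent levels and the Poisson tail $e^{-s}$. Two forms have been proposed for the distribution at the Anderson transition. Refs. [1,2] conjectured

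$$P_c(s)\sim\exp[-\kappa s],\qquad s\gg1, \tag{1}$$

while ref. [3] obtained from a plasma analogy

$$P_c(s)\sim\exp[-cs^\alpha],\qquad 1<\alpha<2. \tag{2}$$

Simulations of the three-dimensional Anderson model favor eq. (1) [4]. For the critical power-law random banded matrix (PRBM) model [5], however, Cuevas [6] reported eq. (2), with an exponent that varies with the bandwidth $b$. In one dimension and at strong coupling, $b\ll1$, the fits gave $\alpha=1+0.42\,b$.

Analytical work has not decided the question for this model. Nishigaki [7] derived an exponential tail for invariant ensembles with log-squared confinement. These are argued to share the PRBM statistics at weak coupling [8], but they do not describe strong disorder. For $b\ll1$, the resonance and virial expansions [9–11] give two-level correlations order by order in $b$, which does not control the limit $s\to\infty$ at fixed $b$. Rigorous results on long-range hopping include localization for faster decay [12,13], level statistics of the hierarchical model away from criticality [14], and lower bounds on localization lengths for bandwidths that grow with the system [15]. We know of no proof of eq. (1) or eq. (2) for the critical PRBM model.

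Here we prove that $\alpha=1$ for the one-dimensional model of ref. [6] at all sufficiently small $b$. The Hamiltonian is a real symmetric matrix on a ring of $L$ sites. Its entries are independent centered Gaussian variables, with

$$\langle H_{ii}^2\rangle=1,\qquad S_{ij}\equiv\langle H_{ij}^2\rangle=\frac12\,\frac1{1+(r_{ij}/b)^2}\quad(i\ne j), \tag{3}$$

where $r_{ij}$ is the distance along the ring. We write $v_i=H_{ii}$, $\rho$ for the standard Gaussian density, and $\rho_L(E)$ for the mean density of states per site. Let $Q_L(E,E')$ be the probability that $[E,E']$ contains no level. Let $I_L(s)$ be the probability that a level at $E$ is followed by a spacing larger than $s/[L\rho_L(E)]$, i.e., the integrated spacing distribution.

Our results hold for all $0<b\le b_0$, where $b_0>0$ is an absolute constant. First, for every $L$, every $E$ and $0<\eta\le b^{1/200}$,

$$Q_L(E,E+\eta)\ge\tfrac12\exp\!\big[-(1+Cb^{1/200})\,\rho(0)L\eta\big]. \tag{4}$$

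Second, for $|E|\le1$ and every $s\ge0$,

$$\tfrac12e^{-\kappa s}\le\liminf_{L\to\infty}I_L(s)\le\limsup_{L\to\infty}I_L(s)\le e^{1-s},\qquad \kappa=(1+Cb^{1/200})\,e^{E^2/2}. \tag{5}$$

Throughout, $C$ denotes absolute constants. By Fatou's lemma, bounds of the same form hold after averaging over a window of energies, as is done in ref. [6]. The proof uses only $S_{ij}\le b^2/r_{ij}^2$, so it also covers open boundaries.

To prove eq. (4) we build the system from blocks of length proportional to $1/\eta$, and show that each new block preserves the gap with probability close to one. There are two obstacles. The sum of $S_{ij}$ across a cut diverges as $b^2\ln L$, so all length scales contribute. Also, the gap is an exponentially rare event, so estimates for typical samples cannot be used directly.

We borrow fractional moments from ref. [12]; a block version for faster, non-random hopping appears in ref. [13]. The way we discard conditions comes from the proof of the Lovász local lemma [16]. Following the resolvent at two fixed energies is akin to the barrier method of ref. [17].

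Pick any site, give it the label $L$, and number the others downwards in order of increasing distance from it. Sites at distance $r$ then have labels differing by at most $2r+1\le3r$, so

$$S_{ij}\le\varepsilon^2/|i-j|^2,\qquad\varepsilon=3b. \tag{6}$$

Let $H_n$ be the restriction of $H$ to the labels $1,\dots,n$. We write $\langle\cdot\rangle_m$ for the average at fixed $H_m$, which is the full average if $m\le0$. The norm $\|\cdot\|$ is the Hilbert–Schmidt norm, and $P_B$ projects on a set $B$ of sites. A weight is a non-random, non-negative diagonal matrix $w$, and $\|u\|_w=\|w^{1/2}u\|$.

We begin with averages over the site energies. Let $G=(H_n-E-\mathrm ia)^{-1}$, where the weight $a$ acts as an absorbing potential. Then $G^T=G$, and the Ward identity reads

$$\|Gu\|_a^2=\operatorname{Im}\operatorname{tr}u^*Gu. \tag{7}$$

If $G^{(i)}$ is the resolvent with site $i$ deleted, then $G=G^{(i)}+Ge_ie_i^TG/G_{ii}$ and $G_{ii}=1/(v_i-F_i)$. Here $F_i$ does not depend on $v_i$, and $\operatorname{Im}F_i\ge a_i$. For $a_i>0$ the average of $G_{ii}$ over $v_i$ equals $\mathrm i\int_0^\infty e^{\mathrm iF_it-t^2/2}dt$, whose modulus is at most $\sqrt{\pi/2}$. Consequently, if $a>0$ on the support of $w$,

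$$\big\langle\|Gw^{1/2}\|_a^2\big\rangle\le C\operatorname{tr}w,\qquad\text{and, if }w\le a,\quad\big\langle|\operatorname{tr}wG|^2\big\rangle\le C(1+\operatorname{tr}w)^2. \tag{8}$$

The first bound follows from eq. (7). For the second, put $x=\operatorname{tr}wG$ and $x_i=\operatorname{tr}wG^{(i)}$. We have $|G_{ii}||x-x_i|=|(GwG)_{ii}|\le\operatorname{Im}G_{ii}$, and in particular $|x-x_i|\le1$. Hence

$$\langle|x|^2\rangle=\sum_iw_i\big\langle G_{ii}\bar x_i+G_{ii}(\bar x-\bar x_i)\big\rangle\le C\operatorname{tr}w\,(\langle|x|\rangle+2),$$

which gives the claim.

For any weight $w$, and also for $a=0$, we further have

$$\Pr\big(\|w^{1/2}Gw^{1/2}\|>t\big)\le C\operatorname{tr}w/t. \tag{9}$$

Bounds of this type are standard [18]. To derive it, let $X=w^{1/2}Gw^{1/2}$, and let $X_t$ be the same matrix with $a$ replaced by $a+w/t$. Eq. (8) gives $\langle\|X_t\|^2\rangle\le Ct\operatorname{tr}w$. Since $X=X_t(1+\mathrm iX_t/t)^{-1}$, the inequality $\|X_t\|\le t/2$ implies $\|X\|\le t$. Eqs. (8) and (9) require averaging only over the $v_i$ with $w_i>0$.

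Next we bound the effect of attaching new sites $B=(m,n]$ to a fixed system $H_m$. Let $a>0$, $V=P_BHP_{[1,m]}$ and $U=V+\mathrm iD$, where $D$ is a weight on $[1,m]$. Suppose that a set $J\subset[1,m]$ and a weight $w$ satisfy

$$w\le Ca,\quad\operatorname{tr}w\le C,\quad D_j\le Cw_j,\quad S_{ij}\le Cw_iw_j\qquad(i\in B,\ j\in J). \tag{10}$$

Let $\phi,\phi'$ be matrices that depend only on $H_m$ and whose rows $\phi_j,\phi'_j$ vanish outside $J$. We claim that

$$\big\langle\|GU\phi\|_a^2\big\rangle_m\le C\|\phi\|_w^2,\qquad\big\langle\|(U\phi')^TGU\phi\|\big\rangle_m\le C\|\phi\|_w\|\phi'\|_w. \tag{11}$$

First take $D=0$. Put $y=GV\phi$, $y'=GV\phi'$, $T=(V\phi')^Ty$ and $Y^2=\langle\|y\|_a^2\rangle_m$, which is finite because $a>0$. The derivatives with respect to $H_{ij}$, for $i\in B$ and $j\in J$, are

$$\partial_{ij}y=Ge_i(\phi_j-y_j)-Ge_jy_i,\qquad\partial_{ij}T=(\phi'_j-y'_j)^Ty_i+y_i'^T(\phi_j-y_j).$$

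By Gaussian integration by parts, the average $T_0$ of $T$ over these $H_{ij}$ equals the average of

$$\sum_{j\in J}\phi_j'^T\Big[\Sigma_j(\phi_j-y_j)-\sum_{i\in B}S_{ij}G_{ij}y_i\Big],\qquad\Sigma_j=\sum_{i\in B}S_{ij}G_{ii}. \tag{12}$$

Eqs. (8) and (10) give $\langle|\Sigma_j|^2\rangle_m\le Cw_j^2$ and $\langle\sum_{i\in B,j}w_iw_j|G_{ij}|^2\rangle_m\le C$. The Cauchy–Schwarz inequality then yields

$$\langle\|T_0\|\rangle_m\le C\|\phi'\|_w(\|\phi\|_w+Y).$$

For $\phi'=\bar\phi$ the same bound holds for $|\operatorname{tr}T_0|$, because each term of eq. (12) has rank one. In that case $\operatorname{Im}\operatorname{tr}T=\|y\|_a^2$, so $Y^2\le C\|\phi\|_w(\|\phi\|_w+Y)$. This proves the first bound in eq. (11).

For the second we use the Gaussian inequality of Maurey and Pisier [19]. For a smooth function $T$ with values in a Hilbert space, it gives

$$\langle\|T-T_0\|\rangle_m\le\frac\pi2\Big\langle\Big(\sum_{i\in B,\,j\in J}S_{ij}\|\partial_{ij}T\|^2\Big)^{1/2}\Big\rangle_m.$$

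The square root is at most $C(\|\phi'-y'\|_w\|y\|_w+\|y'\|_w\|\phi-y\|_w)$, whose average is controlled by the first bound.

It remains to include $D$. By eq. (7) the operator norm of $a^{1/2}Ga^{1/2}$ is at most one, so $\|GD\phi\|_a\le C\|\phi\|_w$. The additional bilinear terms are $\mathrm iy'^TD\phi+\mathrm i\phi'^TDGU\phi$, and the first bound controls them too. This proves eq. (11).

We now choose an absorber that moves with the end of the system. Fix a power of two $\ell$, and set

$$a_n(j)=\frac{\varepsilon\ell}{(\ell+n-j)^2}\quad(j\le n),\qquad G_n=(H_n-E-\mathrm ia_n)^{-1}. \tag{13}$$

Matrices are extended by zero, and $G_0=0$. For $1\le r=n-m\le\ell$, take $D=a_m-a_n$ on $[1,m]$. Multiplying $(H_n-E-\mathrm ia_n)G_m=P_{[1,m]}+UG_m$ by $G_n$ gives

$$G_n=G_m+G_n(P_B-UG_m). \tag{14}$$

Divide $[1,m]$ into the shells $J_q=\{j:q/2<m+1-j\le q\}$, with $q=1,2,4,\dots,\ell$, and the remainder $J_\infty=\{j\le m-\ell\}$. For each shell put $h=\min(q,r)$ and

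$$\theta_q(j)=\frac h{(h+|j-m|)^2}\ \text{ on }J_q\cup B,\qquad\theta_q=0\ \text{ elsewhere}.$$

Then $\operatorname{tr}\theta_q\le3$. For $i\in B$ and $j\in J_q$ we have $\min(i-m,m-j)\le h\le2(i-j)$, which gives $(i-j)^{-2}\le36\,\theta_q(i)\theta_q(j)$. From $D_j\le2\varepsilon r/(\ell+m-j)^2$ we get $D\le8\varepsilon\theta_q$ on $J_q$. Moreover,

$$\theta_q\le\frac4q\min\Big(1,\frac rq\Big)\ \text{ on }J_q\ \ (q\le\ell),\qquad\varepsilon\theta_\infty\le\frac{4r}\ell\,a_m\le16\,a_n\ \text{ on }J_\infty. \tag{15}$$

For a pair of shells, let $\omega$ equal $\theta_q+\theta_{q'}+P_B/r$ outside $J_\infty$ and vanish on $J_\infty$. Conditions (10) then hold with $J=J_q\cup J_{q'}$, $w=\varepsilon(\theta_q+\theta_{q'})$ and $a=a_n+\omega$.

The extra absorber $\omega$ is removed by the identity $G_n=G-\mathrm iG_n\omega G$. Put $X=\omega^{1/2}G_n\omega^{1/2}$. By eq. (7), the squared operator norm of $a^{1/2}G_n\omega^{1/2}$ is at most $\|X\|+\|X\|^2$. Therefore

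$$\|G_nu\|_a\le(2+\|X\|)\|Gu\|_a,\qquad\|u'^TG_nu\|\le\|u'^TGu\|+\|G_nu'\|_a\|Gu\|_a.$$

For any $\phi$ depending only on $H_m$, write $\phi^q=P_{J_q}\phi$ and $|\phi|_q=\|\phi^q\|_{\varepsilon\theta_q}$. We obtain

$$\|G_nU\phi^q\|_{a_n+P_B/r}\le\xi_q|\phi|_q,\qquad\|(U\phi^{q'})^TG_nU\phi^q\|\le\xi_{qq'}|\phi|_q|\phi|_{q'}, \tag{16}$$

where the first bound uses $q'=q$. Each factor $\xi$ depends only on $H_n$. By eq. (11), it is $2+\|X\|$ times a variable whose average at fixed $H_m$ is at most $C$. By eq. (9), averaging over the support of $\omega$ gives $\langle\|X\|^{1/2}\rangle\le C$. Thus, by Cauchy–Schwarz,

$$\langle\xi_q^{1/4}\rangle_{m-q}\le C\ \ (q\le\ell),\qquad\langle\xi_\infty^{1/4}\rangle_m\le C,\qquad\langle\xi_{qq'}^{1/4}\rangle_{m-\ell}\le C. \tag{17}$$

We can now define the events that produce a gap. Put

$$K=\varepsilon^{-1/100},\qquad\delta=(\varepsilon K^2)^{1/4},\qquad n_k=\min(k\ell,L).$$

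Block $p$ is the set $(n_{p-1},n_p]$, and $A_k$ is the weight equal to $(1+|k-p|)^{1/3}$ on block $p$. Let $\Omega_k$ be the event that, for all $1\le t\le k$, the matrix $H_{n_t}$ has no level in $[E,E+\eta]$ and

$$\|A_t(G_{n_t}-G_{n_{t-1}})A_t\|\le K\ell \tag{18}$$

at both energies $E$ and $E+\eta$. For $k\le0$ it is the sure event. The estimates below apply to either energy.

Conditions (18) for $t\le k$ imply the deterministic bound

$$\|G_{n_k}A_k\|_{a_{n_k}}^2\le C\varepsilon K^2\ell. \tag{19}$$

To see this, write $[u]=1+u$. Let $g_{pp'}$ be the norm of the $(p,p')$ block of $G_{n_k}$, and $x_{tpp'}$ that of the matrix in eq. (18). Then

$$g_{pp'}\le\sum_{t=\max(p,p')}^kx_{tpp'}\,[t-p]^{-1/3}[t-p']^{-1/3}.$$

Since $[k-p']\le[k-p]+[t-p']$, Cauchy–Schwarz gives $[k-p']^{2/3}g_{pp'}^2\le C[k-p]^{2/3}\sum_tx_{tpp'}^2$. On block $p$ we have $a_{n_k}\le4\varepsilon/(\ell[k-p]^2)$. As $p\le t$, the left side of eq. (19) is at most $C(\varepsilon/\ell)\sum_t[k-t]^{-4/3}\sum_{p,p'}x_{tpp'}^2$, and eq. (19) follows.

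Eq. (19) controls distances larger than $\ell$. For shorter distances we show that the resolvent is small near the end of the system, even after conditioning. Assume inductively that $\Pr(\Omega_t)\ge\frac12\Pr(\Omega_{t-1})$ for $t\le k$. Put $A=A_{k+1}$ and

$$Z(n,r)=r^{-1/2}\|P_{(n-r,n]}G_nA\|\quad(r=1,2,4,\dots,\ell),\qquad Z(n,\infty)=\|G_nA\|_{a_n}.$$

We claim that, for $k\ell\le n<(k+1)\ell$ and finite $r$,

$$\big\langle Z(n,r)^{1/8}\,\big|\,\Omega_k\big\rangle\le C\big(\ell^{1/6}r^{1/3}\big)^{1/8}. \tag{20}$$

Write $\hat r=\min(r,\ell)$, and put $\tau_q=\varepsilon^{1/2}$ for finite $q$ and $\tau_\infty=1$. For finite $r$ take $m=\max(n-r,0)$. For $r=\infty$, with $n$ not a multiple of $\ell$, let $m$ be the largest multiple of $\ell$ below $n$. Eqs. (14)–(16) with $\phi=G_mA$ give

$$Z(n,r)\le\xi_0\,\hat r^{1/2}\max_BA+\sum_q\xi_q\tau_q\min(1,\hat r/\hat q)^{1/2}Z(m,q). \tag{21}$$

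We have absorbed constants into $\xi_q$ and, for $r=\infty$, the term $\|G_mA\|_{a_n}\le Z(m,\infty)$ into $\xi_\infty$. The factor $\xi_0$ is $\|P_BG_nP_B\|/r$ for finite $r$, and $\|G_nP_B\|_{a_n}/\ell^{1/2}$ otherwise. It obeys $\langle\xi_0^{1/4}\rangle_m\le C$ by eqs. (8) and (9).

Iterating eq. (21) gives a finite sum over paths $(m_0,r_0)=(n,r),\dots,(m_N,r_N)$. A path stops either at the first term of eq. (21), or at a point $(t\ell,\infty)$, where we use eq. (19). Each step moves back by at most $\ell$ sites. On $\Omega_k$ the final factor is therefore at most $C(N+2)\hat r_N^{1/2}$, apart from $\xi_0$. The scale factors satisfy

$$\hat r_N^{1/2}\prod_{t<N}\min\Big(1,\frac{\hat r_t}{\hat r_{t+1}}\Big)^{1/2}\le\ell^{1/6}r^{1/3}\prod_{t<N}\min\Big(\frac{\hat r_{t+1}}{\hat r_t},\frac{\hat r_t}{\hat r_{t+1}}\Big)^{1/6}.$$

The last product, raised to the power $1/8$, sums over the dyadic scales to at most $C^N$. Two consecutive infinite scales can occur only at the end of a path, so at least $(N-2)/2$ of the factors $\tau$ equal $\varepsilon^{1/2}$.

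Now consider the random factors. The one at step $t$ depends only on $H_{m_t}$. By eq. (17), its moment of order $1/4$ is bounded at fixed $H_{m_{t+2}}$; for the last two steps we fix instead the system to the left of all sites used by the path. No average involves the first $(k-N-1)\ell$ sites. We may thus enlarge $\Omega_k$ to $\Omega_{k-N-1}$, separate even and odd steps by Cauchy–Schwarz, and average successively:

$$\Big\langle\mathbf 1_{\Omega_k}\prod\xi^{1/8}\Big\rangle\le C^{N+1}\Pr(\Omega_{k-N-1})\le(2C)^{N+1}\Pr(\Omega_k).$$

Since $x^{1/8}$ is subadditive, the left side of eq. (20) is at most $(\ell^{1/6}r^{1/3})^{1/8}\sum_NC^{N+1}\varepsilon^{\max(N-2,0)/32}$. The series is bounded for small $\varepsilon$, which proves eq. (20).

Next we add block $k+1$. Take $m=k\ell$, $n=n_{k+1}$, $\phi=G_mA$ and $R=P_BG_nP_B$. Inserting the transpose of eq. (14) into eq. (14) gives

$$A(G_n-G_m-R)A=-\mathrm i\phi^TD\phi+(U\phi)^TG_nU\phi-P_BG_nU\phi-(P_BG_nU\phi)^T.$$

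By eq. (16), the norm of this matrix is at most

$$8\sum_q|\phi|_q^2+\sum_{q,q'}\xi_{qq'}|\phi|_q|\phi|_{q'}+2\ell^{1/2}\sum_q\xi_q|\phi|_q. \tag{22}$$

Eqs. (15), (19) and (20) show that $\langle|\phi|_q^{1/8}|\Omega_k\rangle\le C[\delta^2\ell^{1/2}(\hat q/\ell)^{1/3}]^{1/8}$ for every shell. Enlarging $\Omega_k$ to $\Omega_{k-1}$ and using eq. (17) gives $\langle\xi^{1/4}|\Omega_k\rangle\le C$. By Hölder's inequality, the conditional moment of order $1/20$ of expression (22) is at most $C(\delta^2\ell)^{1/20}$.

We apply Markov's inequality to this moment, noting that $\delta^{1/20}\le1/K$, and eq. (9) to $R$. Except with conditional probability $C/K$, we then have at both energies

$$\|A(G_n-G_m-R)A\|\le\delta\ell,\qquad\|R\|\le K\ell/2. \tag{23}$$

In particular eqs. (18) and (19) hold at step $k+1$.

To decide whether the gap survives we remove the absorber. Let $\mathcal G_n=(H_n-E)^{-1}$. Eq. (19) gives $\|a_n^{1/2}G_na_n^{1/2}\|\le C\varepsilon K\le1/2$, so $\mathcal G_n$ exists and

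$$\mathcal G_n-G_n=-\mathrm iG_na_n^{1/2}\big(1+\mathrm ia_n^{1/2}G_na_n^{1/2}\big)^{-1}a_n^{1/2}G_n.$$

This matrix has norm at most $C\varepsilon K^2\ell\le\delta\ell$, and the same is true at $m$. With $\mathcal R=P_B\mathcal G_nP_B$, eq. (23) therefore implies

$$\|\mathcal G_n-\mathcal G_m-\mathcal R\|\le3\delta\ell,\qquad\|\mathcal R\|\le K\ell. \tag{24}$$

Assume $\ell\eta\le1$, and suppose that $H_n$ has a level $\lambda\in(E,E+\eta)$ with normalized eigenvector $\psi$. Then

$$\psi^T[\mathcal G_n(E+\eta)-\mathcal G_n(E)]\psi=\frac\eta{(\lambda-E)(\lambda-E-\eta)}\le-\frac4\eta.$$

On the other hand, $\mathcal G_m(E+\eta)-\mathcal G_m(E)$ is non-negative, because $H_m$ has no level in the interval. Eq. (24) forces $4/\eta\le2K\ell\|P_B\psi\|^2+6\delta\ell$, and hence $\|P_B\psi\|^2\ge1/K$. It also gives

$$\big\|[\mathcal R(E)-(\lambda-E)^{-1}]P_B\psi\big\|\le3\delta\ell.$$

The symmetric matrix $\mathcal R(E)$ thus has an eigenvalue of at least $(1-3\delta K^{1/2})/\eta$. Its inverse on $B$ is $P_B(H-E)P_B-V\mathcal G_mV^T$, which must then have an eigenvalue between $0$ and $\eta/(1-3\delta K^{1/2})$.

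This inverse is $\operatorname{diag}(v_i)$ plus a matrix independent of the $v_i$ in $B$. Wegner's bound [20] states that such a matrix has an eigenvalue in a given interval of length $x$ with probability at most $\rho(0)|B|x$. Since $\delta K^{1/2}\le1/K$, we arrive at

$$1-\Pr(\Omega_{k+1}|\Omega_k)\le\beta\equiv\rho(0)\ell\eta+C/K. \tag{25}$$

For $\eta\le b^{1/200}$, choose the power of two $\ell$ with $\frac12K^{-1/2}<\ell\eta\le K^{-1/2}$. Then $\beta\le1/2$ for small $b$, and the induction closes. There are at most $1+L/\ell$ blocks, so $Q_L\ge\frac12\exp[-(\beta+\beta^2)L/\ell]$. This is eq. (4).

We turn to the spacing distribution, and write $\mathcal G=\mathcal G_L$. With all other entries fixed, $E$ is a level when $v_i$ takes the value $F_i(E)=E+\sum_{j,l\ne i}H_{ij}\mathcal G^{(i)}_{jl}H_{li}$. Since $\partial\lambda/\partial v_i=\psi_i^2$ and $\sum_i\psi_i^2=1$, changing variables from $v_i$ to $\lambda$ gives

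$$\rho_L(E)=\frac1L\sum_i\langle\rho(F_i)\rangle,\qquad W(E,E')=\sum_i\langle\rho(F_i)\chi_i\rangle. \tag{26}$$

Here $W$ is the density of levels at $E$ that have no successor up to $E'$. The indicator $\chi_i$ equals one if $(E,E']$ contains no level after $v_i$ is set to $F_i(E)$. By definition, $I_L(s)=W(E,E+\eta)/(L\rho_L)$ with $\eta=s/(L\rho_L)$. We abbreviate $Q_L(s)=Q_L(E,E+\eta)$.

The density of states is close to $\rho$. By eq. (9), the terms of $F_i-E$ with $j=l$ have moment of order $2/3$ at most $C\sum_jS_{ij}^{2/3}$. The other terms have mean square over row $i$ at most $2\|w^{1/2}\mathcal G^{(i)}w^{1/2}\|^2$, with $w_j=S_{ij}$, and eq. (9) applies again. Hence

$$|\rho_L(E)-\rho(E)|\le C\max_i\langle|F_i-E|^{2/3}\rangle\le Cb^{4/3}. \tag{27}$$

We also need the first sum in eq. (26) to be self-averaging:

$$\Big\langle\Big|\frac1L\sum_i\rho(F_i)-\rho_L(E)\Big|\Big\rangle\to0\qquad(L\to\infty). \tag{28}$$

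Apply eq. (20) with $L<\ell\le2L$, $k=0$, $n=L$ and $r=1$, so that there is no conditioning. The resolvent identity gives $\|\mathcal Ge_L\|\le(1+\|\mathcal G\|/L)Z(L,1)$. Any site can be labelled last, so with eq. (9) we find that $L^{-1/6}\|\mathcal Ge_i\|$ has a bounded moment of order $1/16$, uniformly in $i$ and $L$. For $\zeta=L^{-2/5}$ it follows that

$$|\mathcal G_{ii}(E+\mathrm i\zeta)-\mathcal G_{ii}(E)|\le\zeta\|\mathcal G(E)e_i\|^2\to0$$

in probability, uniformly in $i$.

Now $\rho(F_i)=f(v_i,\mathcal G_{ii})$, where $f(v,g)=\rho(v-1/g)$ is bounded and $|\partial_gf|\le C(1+v^2)$. With an error that vanishes in mean, we may replace $L^{-1}\sum_i\rho(F_i)$ by

$$\Phi=\frac1L\sum_{i:\,|v_i|\le\ln L}f\big(v_i,\operatorname{Re}\mathcal G_{ii}(E+\mathrm i\zeta)\big).$$

Resampling one of the $L$ independent half-rows $(H_{jl})_{l\le j}$ is a perturbation of rank at most two. It changes the resolvent by at most $4/\zeta$ in trace norm, and $\Phi$ by at most $C\ln^2L/(L\zeta)$. Summing the squared martingale differences gives $\operatorname{Var}\Phi\le CL^{-1/5}\ln^4L$. This proves eq. (28).

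If $H$ has no level in $[E,E']$, a change of $v_i$ can bring at most one level into this interval, by interlacing. On that event, therefore, every $\chi_i$ equals one. For $|E|\le1$, eqs. (26)–(28) give

$$I_L(s)\ge Q_L(s)-o(1), \tag{29}$$

uniformly in $s$. Together with eqs. (4) and (27), this is the lower bound in eq. (5).

For the upper bound, we locate the highest level in the interval and obtain $1-Q_L(s)=\int_0^\eta W(E+t,E+\eta)\,dt$. Shifting all $v_i$ by $t$ changes their joint law by at most $L^{1/2}|t|$ in total variation. By eq. (26), $W(E+t,E+\eta)=W(E,E+\eta-t)+O(L^{3/2}t)$. Uniformly for bounded $s$, we thus have

$$Q_L(s)=\tilde Q_L(s)+o(1),\qquad\tilde Q_L(s)=1-\int_0^sI_L(s')\,ds'.$$

Eq. (29) becomes $\tilde Q_L'\le-\tilde Q_L+o(1)$, so $\tilde Q_L(s)\le e^{-s}+o(1)$. Since $I_L$ is non-increasing, for $s\ge1$ we get

$$I_L(s)\le\tilde Q_L(s-1)-\tilde Q_L(s)\le e^{1-s}+o(1).$$

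For $s<1$ the bound follows from $I_L\le1$. This completes the proof of eq. (5).

We add a heuristic remark, which is not part of the proof, on why a fit gives $\alpha>1$. In the normalization (3), the two-level approximation of ref. [9] gives a compressibility $1-2\mu$, with $\mu=\sqrt2\,b$. Keeping only pair correlations suggests $Q\simeq e^{-(1+\mu)s}$ for $s\gg b$, and hence $-\ln I_c\simeq(1+\mu)s-\mu$. On a log-log plot this pure exponential has local slope close to $1+\mu/s$. Over the range $2.5\le s\le5$ used in ref. [6], the mean slope is $1+0.41\,b$, close to the reported $1+0.42\,b$. The prefactor of the exponential can thus account for the fitted exponent.

In summary, the integrated critical spacing distribution of the one-dimensional PRBM model lies between two exponentials at every sufficiently small fixed bandwidth. The exponent $\alpha=1$ of refs. [1,2] holds on a whole interval $0<b\le b_0$, and eq. (2) is excluded there. At the band center the lower and upper decay rates both lie between $1$ and $1+Cb^{1/200}$. We have not optimized this power or computed $b_0$, which may be much smaller than the bandwidths that have been simulated. The bounds apply to every limit point as $L\to\infty$, and we do not prove that the limit is unique. Weak coupling and the two-dimensional model are not covered by our argument.
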